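\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Absolute Torelli for elliptic surfaces]{An absolute Torelli theorem\\ for elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given two complex elliptic surfaces over possibly different curves, consider an isomorphism between the absolute Galois groups of the function fields of these curves. The groups are free of the same rank, so such isomorphisms always exist. We show that if corresponding covers have the same genus, and the base changed surfaces have the same Picard number, then the isomorphism comes from a unique isomorphism of fields, under which the generic fibres become isogenous. If the $j$-invariant is not constant and the discriminants of the N\'eron-Severi lattices also agree, the surfaces are isomorphic as schemes.

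With Mordell-Weil lattices in place of Picard numbers, we prove this over every algebraically closed field of characteristic zero. We deduce that an orientation preserving homeomorphism of base curves which respects the Picard numbers of all base changes is holomorphic, and we describe the absolute Galois group of $\Q$ in terms of Mordell-Weil lattices.
\end{abstract}

\maketitle

\section{Introduction}
A Torelli theorem recovers a variety from linear data attached to it. For curves and $K3$ surfaces, the data is a polarized Hodge structure. For an elliptic surface $X\to C$ there are such theorems when the surface is general and its geometric genus is large enough (\cite{Ch, SB}). There is none for all elliptic surfaces: the rational ones have moduli but no periods.

Rajan and Subramanian (\cite{RS}) proposed to study all base changes of the surface together. They showed that two semistable, non-isotrivial elliptic surfaces over the same curve $C$ are isomorphic, after at most a quadratic extension of the ground field, if the N\'eron-Severi lattices of their base changes admit a compatible family of isometries. They related this to a question of Zarhin (see \cite{Ki}), which asks whether an elliptic curve over a number field is determined up to isogeny by its ranks over all finite extensions.

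In both statements the base field is given in advance. For a Torelli problem this is a large concession. Once $C$ and the position of the singular fibres are known, Shafarevich's finiteness theorem leaves only finitely many non-isotrivial surfaces. All the continuous moduli are therefore already present in the set indexing the base changes.

Here we remove the base curve and the ground field from the data, and replace the lattices by their ranks. We index base changes by the open subgroups of the absolute Galois group $G_K$ of $K=\C(C)$. This group is free profinite (\cite{Do}), and it is the same for every curve. To each open subgroup we attach two integers, the genus of the cover and the Picard number of the base changed surface. Our main theorem says that these integers determine the field $K$, functorially, and the generic fibre of $X$ up to isogeny. For non-constant $j$-invariant a third integer, the discriminant of the N\'eron-Severi lattice, determines the surface.

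The statement has the form of the theorem of Neukirch and Uchida, that isomorphisms between absolute Galois groups of global fields come from isomorphisms of fields (\cite[Chapter XII]{NSW}, \cite{Uc}). Over algebraically closed fields, such theorems are the subject of Bogomolov's programme in dimension at least two (\cite{BT, Po}). In dimension one the group is free, and more data is needed. Over $\bar{\mathbb F}_p$, the role of inertia groups and of the abstract Jacobian is studied in \cite{BKT, Zi}. L\"udtke (\cite{Lu}) recovers $K$ from the much larger group of all automorphisms of $\bar K$ over the constants, together with its subgroup $G_K$. Our additional data is numerical. Applied to a constant elliptic surface, the theorem is a statement about curves alone.

The proof rests on a dimension count. A quadratic twist of positive rank is determined, up to countably many choices, by a little more than half of its branch points. The bound is attained by explicit twists. Hence a bijection between base curves which respects twists of positive rank must respect certain algebraic dependences among points, and we show that these generate all dependences. A theorem of Evans and Hrushovski (\cite{EH}) then gives the ground field. The tangent space to a family of twists of positive rank gives a projective embedding of the base curve.

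Several ingredients have precedents. Recovering points from the genera of covers is a standard step in anabelian geometry (see \cite{Ta}), and Topaz (\cite{To}) brought the theorem of Evans and Hrushovski into that subject. Dimensions of Noether-Lefschetz loci of elliptic surfaces are studied in \cite{Co, Kl}. The two-form argument of section \ref{sec:isogeny} is in the manner of Mumford and Pirola (\cite{Mu, Pi}), and its conclusion is akin to the restriction theorem of Graber and Starr (\cite{GS}).

\subsubsection*{Outline of the paper}
The theorems are stated in section \ref{sec:theorems}. In section \ref{sec:points}, genera are used to produce bijections between the points of corresponding covers. Section \ref{sec:twists} contains the dimension count. The ground field is recovered in section \ref{sec:field}, and the base curve in section \ref{sec:curve}. Section \ref{sec:isogeny} computes Mordell-Weil groups over a generic double cover on which one of the surfaces gains a section. The proofs of the main theorems are completed in sections \ref{sec:proof1} and \ref{sec:proof2}.

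\section{Base changes and the main theorems}\label{sec:theorems}
Throughout, $k$ is an algebraically closed field of characteristic zero, $C$ is a smooth, connected, projective curve over $k$, and $K=k(C)$. We fix an algebraic closure $\bar K$ and put $G_K={\rm Gal}(\bar K/K)$. An elliptic surface $X\to C$ is smooth, projective and relatively minimal, and has a zero section. Its generic fibre is denoted by $E$, and $\Sigma\subset C(k)$ is the set of points with singular fibre. Isotrivial and constant surfaces are allowed unless we say otherwise. For a second elliptic surface $X'\to C'$ over a field $k'$, the same notation is used with primes.

\subsection{Invariants of a base change}
For a finite extension $L\subset\bar K$ of $K$, let $C_L$ be the curve with function field $L$, let $g(L)$ be its genus, and let $X_L\to C_L$ be the elliptic surface with generic fibre $E_L$. Let $r(E/L)$ be the rank of $E(L)$, taken modulo constant points if $E_L$ is constant. By the Shioda-Tate formula, the Picard number is
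\begin{equation}\label{st}
\rho(X_L)=2+r(E/L)+\sum_{a\in C_L(k)}(m_a-1),
\end{equation}
where $m_a$ is the number of components of the fibre at $a$.

Suppose that $j(E)\notin k$. The {\em Mordell-Weil lattice} $MW(X_L)$ is the group $E(L)/E(L)_{tors}$ with the canonical height $\hat h$, normalized as in \cite{SS}. Heights are multiplied by the degree under a finite extension, and also under an isogeny. The absolute value of the discriminant of the N\'eron-Severi lattice is
\begin{equation}\label{disc}
\delta(X_L)=\frac{\det MW(X_L)}{|E(L)_{tors}|^2}\prod_a c_a,
\end{equation}
where $c_a$ is the number of simple components of the fibre at $a$. For these facts see \cite{SS} and \cite[Chapter III]{Si}.

We will often use the following property of good reduction, valid for every $E$:
\begin{equation}\label{unram}
\parbox{0.8\textwidth}{if $nQ\in E(L)$ for some $n\geq1$, then $L(Q)/L$ is unramified at all places of good reduction.}
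\end{equation}
For a quadratic extension $N/L$ with involution $Q\mapsto\bar Q$, put $E(N)^-=\{Q\in E(N)\mid \bar Q=-Q\}$. Suppose that $N/L$ ramifies at some place of good reduction. Then
\[ r(E/N)-r(E/L)=\rank E(N)^-.\]
Moreover, by (\ref{unram}), the non-torsion points of $E(N)^-$ on a model $y^2=f(x)$ are exactly the points $(x,y)\in E(N)$ with $x\in L$ and $y\notin L$.

\subsection{An absolute Torelli theorem}
Let $\phi:G_K\to G_{K'}$ be an isomorphism of profinite groups. To a finite extension $L$ of $K$ corresponds the extension $L'$ of $K'$ with $G_{L'}=\phi(G_L)$.

\begin{definition}
We say that $\phi$ {\em preserves genera} if $g(L)=g(L')$ for all $L$. We say that $\phi$ {\em arises from} a field isomorphism $\alpha:\bar K\to\bar K'$ if $\phi(\gamma)=\alpha\gamma\alpha^{-1}$ for all $\gamma\in G_K$.
\end{definition}
Such an $\alpha$ maps $K$ onto $K'$. It also maps $k$ onto $k'$, since $k^\times$ is the largest divisible subgroup of $K^\times$. We write $\alpha E$ for the elliptic curve over $K'$ obtained from $E$.

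\begin{theorem}\label{main}
Let $X\to C$ and $X'\to C'$ be elliptic surfaces over uncountable algebraically closed fields $k$ and $k'$ of characteristic zero. Suppose that $\phi:G_K\to G_{K'}$ preserves genera, and that
\[ \rho(X_L)=\rho(X'_{L'})\quad\text{for every finite extension $L$ of $K$.}\]

Then $\phi$ arises from a unique field isomorphism $\alpha:\bar K\to\bar K'$, and $\alpha E$ is isogenous to $E'$ over $K'$.

If in addition $j(E)\notin k$ and $\delta(X_L)=\delta(X'_{L'})$ for all $L$, then $\alpha E\simeq E'$. Thus the two elliptic surfaces are isomorphic once $k$ and $k'$ are identified by $\alpha$.
\end{theorem}

No maps between N\'eron-Severi groups are assumed. When the $j$-invariants are not constant, ${\rm Pic}(X_L)$ is an extension of $\Z^{\rho(X_L)}$ by the Jacobian of $C_L$. The hypotheses of the first assertion then hold as soon as ${\rm Pic}(X_L)$ and ${\rm Pic}(X'_{L'})$ are isomorphic as abstract groups for each $L$.

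Constant surfaces give the following result on curves. Here $J$ denotes the Jacobian.

\begin{corollary}\label{curves}
Let $C, C'$ be complex curves and $E_0$ a complex elliptic curve. Suppose that $\phi:G_K\to G_{K'}$ preserves genera, and that $\Hom(J(C_L),E_0)$ and $\Hom(J(C'_{L'}),E_0)$ have the same rank for all $L$. Then $\phi$ arises from a unique field isomorphism.
\end{corollary}

Genera alone do not suffice, as they are preserved by every homeomorphism of complex curves. Picard numbers detect the complex structure:

\begin{corollary}\label{homeo}
Let $X\to C$ and $X'\to C'$ be complex elliptic surfaces, and let $h:C(\C)\to C'(\C)$ be an orientation preserving homeomorphism. For a finite branched cover $b:B\to C$, let $B'$ be the surface $B$ with the complex structure for which $h\circ b$ is holomorphic. Suppose that the base changes of $X$ to $B$ and of $X'$ to $B'$ always have the same Picard number. Then $h$ is holomorphic, and it identifies the generic fibres up to isogeny.
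\end{corollary}

\subsection{Arbitrary algebraically closed ground fields}
Uncountability can be dispensed with if heights are retained.

\begin{theorem}\label{lattices}
Let $X\to C$ and $X'\to C'$ be elliptic surfaces with non-constant $j$-invariants over algebraically closed fields of characteristic zero. Suppose that $\phi:G_K\to G_{K'}$ preserves genera, and that for each $L$ the lattices $MW(X_L)$ and $MW(X'_{L'})$ are isometric.

Then $\phi$ arises from a unique field isomorphism $\alpha$, and $\alpha E\simeq E'$.
\end{theorem}

The isometries need not be compatible with each other or with the Galois actions.

\begin{corollary}\label{gq}
Let $K=\bar\Q(t)$, and let $E$ be an elliptic curve over $\Q(t)$ with $j(E)=t$. The group of outer automorphisms of $G_K$ which preserve $g(L)$ and the isometry class of $MW(X_L)$, for all $L$, is naturally isomorphic to ${\rm Gal}(\bar\Q/\Q)$.
\end{corollary}

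\begin{remark}
The case $K=K'$, $\phi={\rm id}$ of Theorem \ref{main} is an analogue of Zarhin's question for complex function fields. The question over number fields is not treated here. We do not know whether the hypothesis on genera can be omitted, or whether Theorem \ref{main} holds over $\bar\Q$.
\end{remark}

\section{Action on points}\label{sec:points}
In this section $k$ and $k'$ may be countable, and we assume only that $\phi$ preserves genera.

\begin{lemma}\label{bijection}
For each $L$ there is a unique bijection $h_L:C_L(k)\to C'_{L'}(k')$ which carries the branch locus of every quadratic extension $N/L$ to that of $N'/L'$. Further:
\begin{enumerate}
\item If $L\subset L_1$, then $h_L$ and $h_{L_1}$ commute with the covering maps outside a finite set.
\item If $L/K$ is Galois, then $h_L\circ\gamma=\phi(\gamma)\circ h_L$ for all $\gamma\in G_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
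Let $\mathcal S_L$ be the group of finite subsets of $C_L(k)$ of even cardinality, under symmetric difference. Taking branch loci gives a homomorphism $\Hom(G_L,\Z/2\Z)\to\mathcal S_L$, which is onto because the Jacobian is divisible. By the Riemann-Hurwitz formula, $\phi$ preserves the number of branch points. It therefore induces an isomorphism $\mathcal S_L\to\mathcal S_{L'}$ which preserves cardinality.

This isomorphism maps pairs to pairs. It maps intersecting pairs to intersecting pairs, because two distinct pairs meet exactly when their sum is a pair. An infinite family of mutually intersecting pairs has a unique common point. So the pairs containing $a$ are mapped to pairs containing a point $h_L(a)$. The same construction for $\phi^{-1}$ gives the inverse of $h_L$. As pairs generate $\mathcal S_L$, this proves existence. Uniqueness is clear, and it implies (2).

For (1), let $\pi,\pi'$ be the covering maps and let $y$ be a point at which $\pi$ is unramified. Given $b\neq\pi(y)$, take a quadratic character of $G_L$ with branch locus $\{\pi(y),b\}$. Its restriction to $G_{L_1}$ is ramified at $y$. Hence $\pi'h_{L_1}(y)$ equals $h_L\pi(y)$ or $h_L(b)$. Since $b$ is arbitrary, it equals $h_L\pi(y)$.
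\end{proof}

A field embedding $\alpha:L\to L_1'$ with $\alpha(k)=k'$ gives a map $\alpha^*$ from $C'_{L_1'}(k')$ to $C_L(k)$, by restriction of places. It satisfies $\alpha(u)(y)=\alpha(u(\alpha^*y))$. We say that an isomorphism $\alpha$ {\em induces} a bijection $h$ if $\alpha^*=h^{-1}$.

\begin{lemma}\label{unique}
If $\alpha$ and $\beta$ are two such embeddings and $\alpha^*=\beta^*$ outside a finite set, then $\alpha=\beta$.
\end{lemma}
\begin{proof}
Let $u\in L$ be non-constant. For all but finitely many integers $n$, there is a point $y$ with $\alpha^*y=\beta^*y$ and $u(\alpha^*y)=n$. Both $\alpha(u)$ and $\beta(u)$ take the value $n$ at $y$. They agree at infinitely many points, so they are equal. Non-constant functions generate the field $L$.
\end{proof}

\begin{proposition}\label{glue}
Suppose that for all sufficiently large finite Galois extensions $L/K$, the bijection $h_L$ is induced by a field isomorphism $\alpha_L:L\to L'$. Then $\phi$ arises from a unique field isomorphism $\alpha$, and $\alpha$ induces every $h_L$.
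\end{proposition}
\begin{proof}
By Lemma \ref{bijection}(1) and Lemma \ref{unique}, the maps $\alpha_L$ are compatible, and so define an isomorphism $\alpha:\bar K\to\bar K'$. By Lemma \ref{bijection}(2) and Lemma \ref{unique}, we have $\alpha\gamma=\phi(\gamma)\alpha$. Conversely, any isomorphism from which $\phi$ arises maps each $L$ onto $L'$ and respects branch loci. It therefore induces each $h_L$, and is unique by Lemma \ref{unique}.
\end{proof}

\section{Branch loci of twists of positive rank}\label{sec:twists}
Call $X$ {\em $2$-split} if it is semistable and $E[2]\subset E(K)$. Every elliptic surface becomes $2$-split over all sufficiently large finite extensions of $K$. In this section $X$ is $2$-split. Its minimal Weierstrass model is then
\[ y^2=f(x)=(x-e_1)(x-e_2)(x-e_3),\qquad e_i\in H^0(C,\omega^2),\]
where $\omega$ is a line bundle of degree $\chi=\chi(\cO_X)\geq0$. The set $\Sigma$ consists of the points where two of the $e_i$ agree. By semistability, the three never agree simultaneously.

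\subsection{Special sets}
Let $x$ be a rational section of $\omega^2$ with $f(x)\neq0$. Write the divisor of the rational section $f(x)$ of $\omega^6$ as
\[ \dv f(x)=T(x)+2\Delta(x),\]
with $T(x)$ reduced and effective. We identify such divisors with finite sets. Put $M(x)=\omega^2(-\Delta(x))$. Then
\begin{equation}\label{M}
M(x)^2\simeq\omega^{-2}(T(x)),\qquad \deg M(x)=\tfrac12|T(x)|-\chi.
\end{equation}

\begin{definition}
A non-empty finite subset of $C(k)$ is {\em special} if it is of the form $T(x)$.
\end{definition}

The set $T(x)$ is the branch locus of the extension of $K$ generated by the point $(x,\sqrt{f(x)})$. The description of $E(N)^-$ in section \ref{sec:theorems} therefore gives:

\begin{lemma}\label{specialrank}
A finite set $T\not\subset\Sigma$ is special if and only if it is the branch locus of a quadratic extension $N/K$ with $r(E/N)>r(E/K)$. \qed
\end{lemma}

\subsection{Derivations}
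Let $k_0\subset k$ be an algebraically closed subfield over which $C$, $\omega$ and the $e_i$ are defined. Put $K_0=k_0(C)$, and note that $\Sigma\subset C(k_0)$. Let $\Der$ be the $k$-vector space of $k_0$-derivations of $k$. Each $\partial\in\Der$ acts, through the coefficients, on the rational sections of any line bundle defined over $k_0$. This action preserves regularity at each point and kills the sections defined over $k_0$.

For $a\in C(k)$, choose $z\in K_0$ such that $z-z(a)$ is a local parameter at $a$, and put $\partial a=\partial(z(a))$. The linear form $\partial\mapsto\partial a$ is well defined up to a non-zero scalar. If $k_1$ is an algebraically closed field between $k_0$ and $k$, then $a\in C(k_1)$ if and only if $\partial a=0$ for all $k_1$-derivations $\partial$.

Let $v_a$ be the valuation at $a$, and let $u\neq0$ be a rational section of a line bundle defined over $k_0$. Writing $u$ as a unit times a power of $z-z(a)$, we see that
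\begin{equation}\label{logder}
\frac{\partial u}{u}+\frac{v_a(u)\,\partial a}{z-z(a)}\quad\text{is regular at }a.
\end{equation}

\begin{lemma}\label{key}
Let $T=T(x)$ be special, let $M=M(x)$, and let $\partial\in\Der$.
\begin{enumerate}
\item We have $\partial x\in H^0(C,M)$.
\item If $a\in T$ and $\partial a=0$, then this section of $M$ vanishes at $a$.
\item We have $\partial x=0$ if and only if $\partial a=0$ for all $a\in T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $a\in C(k)$ and write $v=v_a$. The coefficient of $a$ in $\Delta(x)$ is $\lfloor v(f(x))/2\rfloor$. For (1) and (2) it is therefore enough to show that
\[ 2v(\partial x)\geq\begin{cases} v(f(x))&\text{if }\partial a=0,\\ v(f(x))-1&\text{if }\partial a\neq0.\end{cases}\]
Suppose first that $v(x)=-m<0$, so that $v(f(x))=-3m$. By (\ref{logder}), $v(\partial x)$ is at least $-m$ in the first case and at least $-m-1$ in the second. Both inequalities follow.

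Now suppose that $v(x)\geq0$, and let $m=\max_iv(x-e_i)$. Note that $\partial x=\partial(x-e_i)$ for each $i$. At most two of the $x-e_i$ vanish at $a$, so $v(f(x))\leq2m$. If $\partial a=0$, then $v(\partial x)\geq m$, as required. If $\partial a\neq0$, then $a\notin\Sigma$ and $v(f(x))=m$, while $v(\partial x)\geq\max(m-1,0)$. This gives the second inequality.

If $\partial x=0$, then $\partial f(x)=0$, and (\ref{logder}) gives $\partial a=0$ for all $a\in T$. The converse follows from (2), since $|T|>\deg M$.
\end{proof}

\begin{proposition}\label{half}
Let $T$ be special, and let $k_1$ be an algebraically closed field between $k_0$ and $k$. If $|T\cap C(k_1)|>\frac12|T|-\chi$, then $T\subset C(k_1)$.
\end{proposition}
\begin{proof}
Let $T=T(x)$, and let $\partial$ be a $k_1$-derivation. By Lemma \ref{key} and (\ref{M}), the section $\partial x$ has more zeros than the degree of $M(x)$. Hence it vanishes, and $\partial a=0$ for all $a\in T$.
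\end{proof}

\section{Preservation of algebraic dependence}\label{sec:field}
Both main theorems will be deduced from the following statement, in which no Galois groups occur.

\begin{theorem}\label{core}
Let $X\to C$ and $X'\to C'$ be $2$-split elliptic surfaces over uncountable algebraically closed fields of characteristic zero. Assume that $C$ and $C'$ have the same genus $g\geq2$. Let $h:C(k)\to C'(k')$ be a bijection and $\Sigma^+\subset C(k)$ a finite set. Suppose that a finite set $T\not\subset\Sigma^+$ is special for $X$ if and only if $h(T)$ is special for $X'$.

Then $h$ is induced by a field isomorphism $K\to K'$.
\end{theorem}

The proof occupies this section and the next. Choose countable algebraically closed fields of definition $k_0\subset k$ and $k_0'\subset k'$, with $\Sigma^+\subset C(k_0)$. By enlarging them alternately and passing to the unions, we arrange that $h(C(k_0))=C'(k_0')$.

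\subsection{Special sets attaining the bound}
Let $D_0=\dv(e_2-e_1)$. It is effective of degree $2\chi$ and supported in $\Sigma$. Choose a reduced divisor $D_1\subset C(k_0)\setminus\Sigma$ of large degree, and a function $t\in K_0$ with polar divisor $D_0+D_1$. Let $\Lambda\subset k_0$ be the set of finite values taken by $t$ at its ramification points and at the points of $\Sigma$.

Call a pair $(U,V)$ of non-zero polynomials in $k[z]$ {\em admissible} if $\deg U=\deg V+1$, and $UV$ has only simple roots, none of them in $\Lambda$.

\begin{lemma}\label{pencil}
Let $(U,V)$ be admissible, and let $T^\circ$ be the union of $D_1$ and the fibres of $t$ over the roots of $UV$. There is a special set $T\supset T^\circ$ such that
\[ |T^\circ|\geq\tfrac12|T|-\chi,\]
and such that $t^{-1}(c)\subset T\setminus T^\circ$ for every simple root $c\notin\Lambda$ of $U-V$.
\end{lemma}
\begin{proof}
Let $u=U(t)/V(t)$, let $n=\deg u$, and put $x=e_1+(e_2-e_1)u$. The polar divisor of $u$ is $D_0+D$, where $D$ is the sum of $D_1$ and the fibres over the roots of $V$. Thus $x$ has polar divisor $D$, which is reduced of degree $n-2\chi$. Write $\dv(x-e_i)=Z_i-D$. Each $Z_i$ is effective of degree $n$ and disjoint from $D$, and two of them can meet only in $\Sigma$. Further, $Z_1=u^*(0)$ and $Z_2=u^*(1)$.

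Let $T=T(x)$. As $\dv f(x)=Z_1+Z_2+Z_3-3D$, we have $|T|\leq4n-2\chi$. The fibres of $t$ over $k\setminus\Lambda$ are reduced and avoid $\Sigma$. Hence $T$ contains $T^\circ=D+Z_1$, which has $2n-2\chi$ points. For the same reason $T$ contains the stated fibres $t^{-1}(c)\subset Z_2$. These avoid $T^\circ$, because $U$ and $V$ are coprime.
\end{proof}

\begin{lemma}\label{chi}
We have $\chi=\chi'$.
\end{lemma}
\begin{proof}
By symmetry it suffices to exclude $\chi'>\chi$. Choose $c_0\in k_0\setminus\Lambda$ and $c\in k\setminus k_0$, and apply Lemma \ref{pencil} to
\begin{equation}\label{linearpair}
U=(z-c_0)/(c-c_0),\qquad V=1.
\end{equation}
We obtain a special set $T\not\subset C(k_0)$ with at least $\frac12|T|-\chi$ points in $C(k_0)$. If $\chi'>\chi$, the special set $h(T)$ contradicts Proposition \ref{half}.
\end{proof}

\subsection{Saturated sets}
\begin{definition}
A set $S$ with $C(k_0)\subset S\subset C(k)$ is {\em saturated} if it contains every special set $T$ for which $|T\cap S|>\frac12|T|-\chi$.
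\end{definition}

\begin{proposition}\label{saturated}
The saturated sets are exactly the sets $C(F)$, where $F$ is an algebraically closed field between $k_0$ and $k$.
\end{proposition}
\begin{proof}
The sets $C(F)$ are saturated by Proposition \ref{half}. Conversely, let $S$ be saturated, and put
\[ F=\{c\in k\mid t^{-1}(c)\subset S\}\supset k_0.\]
Lemma \ref{pencil} gives the following rule.
\begin{itemize}
\item[$(*)$] Let $(U,V)$ be admissible, with all roots of $UV$ in $F$. Suppose that $U-V$ has a simple root $c\notin\Lambda$ such that $t^{-1}(c)$ meets $S$. Then all simple roots of $U-V$ lie in $F$.
\end{itemize}
Applying $(*)$ to the pairs (\ref{linearpair}), we see that a fibre of $t$ which meets $S$ is contained in $S$. So $S=t^{-1}(F\cup\{\infty\})$. It remains to show that $F$ is an algebraically closed field.

Let $a,b,c,d$ be distinct elements of $F\setminus\Lambda$. Take $U=(z-a)(z-b)$ and $V=\lambda(z-c)$, with $\lambda$ chosen so that $U-V=(z-d)(z-d')$ for some $d'$. Either $d'=d$ or $(*)$ applies, so $d'\in F$. Evaluating at $z=c$ gives
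\begin{equation}\label{product}
d'=c+\frac{(a-c)(b-c)}{d-c}\in F.
\end{equation}

Fix $c\in k_0\setminus\Lambda$, and let $H_c=\{a-c\mid a\in F,\ a\neq c\}$, which contains $k_0^\times$. Every element of $k_0\setminus\{0,1\}$ has the form $(b-c)/(d-c)$ with $b,d\in k_0\setminus\Lambda$. So (\ref{product}), with $a\notin k_0$, shows that $H_c$ is stable under $k_0^\times$. Any three elements of $H_c$ can be multiplied by elements of $k_0^\times$ so that (\ref{product}) applies to them. Hence $H_c$ is a subgroup of $k^\times$.

In particular, $F$ is stable under the maps $z\mapsto c+\lambda(z-c)$, for $c\in k_0\setminus\Lambda$ and $\lambda\in k_0^\times$. These generate the affine group of $k_0$. Thus $F$ is stable under translation by $k_0$, and $F\setminus\{0\}=H_c$ is a group containing $-1$. Since $a+b=b(a/b+1)$, it follows that $F$ is a field.

Suppose that $F$ is not algebraically closed. Let $R_0\in F[z]$ be monic and irreducible of the least possible degree $n\geq2$. Put $R=(z-c)R_0$, with $c\in k_0\setminus\Lambda$. Among the monic polynomials $U$ of degree $n+1$, those for which $(U,U-R)$ is admissible form a dense Zariski open set $\mathcal U$. Consider the rational map
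\[ (a_1,\dots,a_n,b)\longmapsto U=\prod_{i=1}^{n+1}(z-a_i),\qquad a_{n+1}=b-\frac{R(b)}{\prod_{i=1}^n(b-a_i)}.\]
It is defined so that $U(b)=R(b)$. Every $U\in\mathcal U$ is in its image, as one sees by taking for $b$ a root of $U-R$. Since $F$ is infinite, some point of $F^{n+1}$ maps into $\mathcal U$.

For this point, $U$ splits over $F$. The polynomial $V=U-R$ has degree $n$ and has the root $b\in F$, so it splits over $F$ by the minimality of $n$. Now $U-V=R$ is separable and has the root $c$. By $(*)$ it splits over $F$, a contradiction.
\end{proof}

\subsection{The ground field}
We use the following theorem of Evans and Hrushovski (\cite{EH}; see also \cite[Section 4]{Gi}). It is stated there for the geometry formed by the intermediate fields of transcendence degree one, which are the atoms of the lattice below.

\begin{theorem}[Evans-Hrushovski]\label{eh}
Let $k_0\subset k$ and $k_0'\subset k'$ be extensions of algebraically closed fields, of transcendence degree at least five. Every isomorphism between their lattices of algebraically closed intermediate fields is induced by a field isomorphism $\sigma:k\to k'$ with $\sigma(k_0)=k_0'$.
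\end{theorem}

Special sets contained in $C(k_0)$ play no role in the definition of saturation. So by Lemma \ref{chi}, a set $S$ is saturated if and only if $h(S)$ is. Proposition \ref{saturated} and Theorem \ref{eh} now give an isomorphism $\sigma:k\to k'$ such that $h(C(F))=C'(\sigma F)$ for all algebraically closed intermediate fields $F$.

Transporting $X'$ by $\sigma^{-1}$, we assume from now on that $k=k'$, that $k_0=k_0'$, and that $h(C(F))=C'(F)$ for all such $F$. The points $a$ and $h(a)$ then generate the same algebraically closed extension of $k_0$. Therefore
\begin{equation}\label{samekernel}
\partial a=0\iff\partial h(a)=0\qquad(a\in C(k),\ \partial\in\Der).
\end{equation}

\section{Isomorphism of the base curves}\label{sec:curve}
We now show that $h$ is algebraic. Points $b_1,\dots,b_n\in C(k)$ will be called {\em independent} if they generate a field of transcendence degree $n$ over $k_0$. A vector in a space defined over a subfield $k_1$ is {\em generic over $k_1$} if its coordinates in a $k_1$-basis are algebraically independent over $k_1$.

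\begin{proposition}\label{embedding}
Let $T_0\subset C(k_0)$ be finite and non-empty, and let $b_1,\dots,b_n$ be independent, with $n\geq2g+1$. There is a $k$-isomorphism $\gamma:C\to C'$ such that $\gamma(b_i)=h(b_i)$ for all $i$, and
\begin{equation}\label{bundles}
\gamma^*\bigl(\omega'^{\,2}(h(T_0))\bigr)\simeq\omega^2(T_0).
\end{equation}
\end{proposition}
\begin{proof}
Put $D=T_0+b_1+\dots+b_n$, and let $k_1$ be the algebraic closure of the field generated by the $b_i$ over $k_0$. The bundle $\omega^2(D)$ is very ample. Choose $x\in H^0(C,\omega^2(D))$ generic over $k_1$. Each $x-e_i$ is again generic, so its divisor of zeros $Z_i$ is reduced and has no point in $C(k_1)$. In particular the $Z_i$ avoid $D$ and $\Sigma$, and hence each other. Thus
\[ T:=T(x)=D+Z_1+Z_2+Z_3,\qquad M(x)=\omega^2(2D),\]
and $T\cap C(k_0)=T_0$. The set $h(T)$ is special for $X'$, say $h(T)=T(x')$. Put
\[ T_1=T\setminus T_0,\qquad A=M(x)(-T_0),\qquad A'=M(x')(-h(T_0)).\]
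By (\ref{M}) and Lemma \ref{chi}, $A$ and $A'$ have the same degree $d\geq2g+2$, and
\begin{equation}\label{bezout}
2d=|T|-2\chi-2|T_0|<|T_1|.
\end{equation}

Lemma \ref{key} gives linear maps
\[ \Der\to H^0(C,A),\quad\partial\mapsto\partial x,\qquad\qquad \Der\to H^0(C',A'),\quad\partial\mapsto\partial x'.\]
The first is surjective. Indeed, the $k_1$-derivations already give the subspace $H^0(C,\omega^2(D))$, which has codimension at most $n$. For each $j$ there is a derivation with $\partial b_j\neq0$ and $\partial b_i=0$ for $i\neq j$. By (\ref{logder}), the resulting $\partial x$ has a double pole at $b_j$ and at no other $b_i$. These $n$ sections span a complement.

By Lemma \ref{key}(3) and (\ref{samekernel}), the two maps have the same kernel. Their targets have the same dimension $d+1-g$. Hence $\partial x\mapsto\partial x'$ is an isomorphism $H^0(C,A)\to H^0(C',A')$, and we use it to embed $C$ and $C'$ in one projective space.

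Let $a\in T_1$. The derivations with $\partial a=0$ form a hyperplane of $\Der$ containing the common kernel. By Lemma \ref{key}(2) and (\ref{samekernel}), its two images are the hyperplanes of sections vanishing at $a$ and at $h(a)$. So $a$ and $h(a)$ are the same point of the projective space.

By (\ref{bezout}), every quadric containing $C$ therefore contains $C'$. A curve of genus $g$ embedded by a complete linear system of degree at least $2g+2$ is an intersection of quadrics (\cite{SD}). Hence the two embedded curves coincide. This gives an isomorphism $\gamma$ which agrees with $h$ on $T_1$ and satisfies $\gamma^*A'\simeq A$. Finally $A^2\simeq\omega^{-2}(T_1-T_0)$ by (\ref{M}), and likewise for $A'$. This yields (\ref{bundles}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
As $g\geq2$, there are only finitely many isomorphisms $C\to C'$. All are defined over $k_0$, and two distinct ones agree only at points of $C(k_0)$. By Proposition \ref{embedding}, for each $b\notin C(k_0)$ there is thus a unique isomorphism $\gamma_b$ with $\gamma_b(b)=h(b)$, and $\gamma_b=\gamma_{b'}$ whenever $b$ and $b'$ are independent. Given two points outside $C(k_0)$, there is a third which is independent of each. So all the $\gamma_b$ are equal.

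Identify $C$ with $C'$ by this isomorphism. Then $h$ fixes every point outside $C(k_0)$. By (\ref{bundles}), the class of the divisor $h(T_0)-T_0$ is the same for all non-empty finite sets $T_0\subset C(k_0)$. Comparing $T_0=\{a,a_1\}$ with $T_0=\{a_1\}$, we find that $h(a)$ is linearly equivalent to $a$. As $g>0$, this gives $h(a)=a$ for all $a\in C(k_0)$.
\end{proof}

\section{Generic double covers and isogenies}\label{sec:isogeny}
In this section $k$ is uncountable, and $X$ and $X'$ are arbitrary elliptic surfaces over the same curve $C$. Choose a finite extension $K_1/K$ over which both are $2$-split. Choose a countable algebraically closed field $k_0\subset k$ over which all these data are defined, and put $K_0=k_0(C)$.

Let $y^2=f(x)=x^3+a_4x+a_6$, with $a_i\in H^0(C,\omega^i)$, be the minimal Weierstrass model of $X$. Fix a reduced divisor $D\subset C(k_0)$ of degree at least $2g(K)+1$ which avoids $\Sigma\cup\Sigma'$ and the branch locus of $K_1/K$. Let $x\in H^0(C,\omega^2(D))$ be generic over $k_0$, and put
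\[ P=(x,\sqrt{f(x)}),\qquad N=K(P).\]
The value of $x$ at each point of $\Sigma\cup\Sigma'$ is transcendental over $k_0$, so $f(x)$ does not vanish there. Thus $N/K$ is unramified over $\Sigma\cup\Sigma'$. It is ramified over $D$, so $P$ is a non-torsion point of $E(N)^-$. Using rational trivializations over $k_0$, we regard Weierstrass coordinates as functions when convenient.

\begin{lemma}\label{bertini}
The field $K_0(P)$ is algebraically closed in $N$.
\end{lemma}
\begin{proof}
Write $x=\sum c_is_i$, where $s_1,\dots,s_n$ is a basis of $H^0(C,\omega^2(D))$ defined over $k_0$. The element $x$ is transcendental over $K_0$, since $\partial x\neq0$ for some $\partial\in\Der$. Let $F\subset N$ be a finite extension of $K_0(x)$. Choose a primitive element whose minimal polynomial $m(x,Z)$ lies in $K_0[x][Z]$.

Over a small open subset of the curve $C$ over $k_0$, the equation $m(\xi,Z)=0$ defines an integral surface with function field $F$. The map $(\xi:s_1:\dots:s_n)$ from this surface to projective space has two-dimensional image. By Bertini's theorem (\cite[Th\'eor\`eme 6.3]{Jo}), the inverse image of the generic hyperplane $\xi=\sum c_is_i$ is geometrically integral. This says that $m(x,Z)$ is irreducible over $K$. It has a root in $N$, so $[F:K_0(x)]\leq2$. Since $K_0(P)$ has degree two over $K_0(x)$, the lemma follows.
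\end{proof}

\begin{proposition}\label{nl}
Every point $Q\in E'(N)^-$ has the form
\[ Q=Q_0+\psi(P),\qquad Q_0\in E'(K_0),\quad\psi\in\Hom_{K_0}(E,E').\]
If $j(E')\notin k$, the same holds for every $Q\in E'(N)$.
\end{proposition}
\begin{proof}
The field $K_0(P)$ is the function field of $E$ over $K_0$. So the points of the stated form are exactly those of $E'(K_0(P))$. By Lemma \ref{bertini}, it suffices to show that $Q$ is algebraic over $K_0(x)$.

This is clear for torsion points. Let $Q\in E'(N)^-$ be non-torsion, with abscissa $x'\in K$. We apply section \ref{sec:twists} to both surfaces over $K_1$. There $T(x)=T(x')=T$ is the branch locus of $NK_1/K_1$. It contains the inverse image $T_0$ of $D$, a non-empty set of points defined over $k_0$. For $\partial_1,\partial_2\in\Der$, Lemma \ref{key} gives a section
\[ \partial_1x\,\partial_2x'-\partial_2x\,\partial_1x'\in H^0(C_{K_1},M(x)\otimes M(x')).\]
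For each $a\in T$, some non-trivial linear combination $\partial$ of $\partial_1$ and $\partial_2$ satisfies $\partial a=0$. Then $\partial x$ and $\partial x'$ both vanish at $a$, and hence so does this section. At a point of $T_0$ all four factors vanish, so the section vanishes to order at least two. The bundle has degree at most $|T|$, so the section is zero.

Since $\Omega_{K/K_0}=K\otimes_k\Omega_{k/k_0}$, we conclude that $dx\wedge dx'=0$ in $\Omega^2_{K/K_0}$. In characteristic zero this means that $x'$ is algebraic over $K_0(x)$, and hence so is $Q$.

Now let $j(E')\notin k$ and $Q\in E'(N)$. The group $E'(K)$ is finitely generated, whereas a point not defined over $K_0$ has uncountably many conjugates under ${\rm Aut}(k/k_0)$. So $E'(K)=E'(K_0)$. Therefore $2Q=(Q+\bar Q)+(Q-\bar Q)$ is algebraic over $K_0(x)$, and so is $Q$.
\end{proof}

\begin{proposition}\label{samebase}
Suppose that $\rho(X_L)=\rho(X'_L)$ for all quadratic extensions $L/K$. Then $E$ and $E'$ are isogenous over $K$. If moreover $j(E)\notin k$ and $\delta(X_L)=\delta(X'_L)$ for these $L$, then $E\simeq E'$.
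\end{proposition}
\begin{proof}
Let $N_0/K$ be a quadratic extension whose branch locus consists of four independent points. Consider the inverse image of this locus in $C_{K_1}$. Three quarters of it is defined over an algebraically closed subfield over which the rest is not. By Proposition \ref{half}, it is not special for either surface. Hence $E(N_0)^-$ and $E'(N_0)^-$ are torsion.

Both $N$ and $N_0$ are unramified over $\Sigma\cup\Sigma'$. So $X_N$ and $X_{N_0}$ have the same collection of singular fibres, and likewise for $X'$. By (\ref{st}),
\begin{align*}
\rank E'(N)^-&=\rho(X'_N)-\rho(X'_{N_0})\\
&=\rho(X_N)-\rho(X_{N_0})=\rank E(N)^->0.
\end{align*}
A non-torsion point of $E'(N)^-$ does not lie in $E'(K)$. Proposition \ref{nl} therefore gives a non-zero homomorphism $E\to E'$.

Suppose that $j(E)\notin k$. Then ${\rm End}(E)=\Z$, and $\Hom_{K_0}(E,E')$ is generated by one isogeny $\psi$. By (\ref{unram}) we have $E(N_0)=E(K)$ and $E'(N_0)=E'(K)$. Proposition \ref{nl}, applied to the pairs $(E,E)$ and $(E,E')$, gives
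\[ E(N)=E(K)\oplus\Z P,\qquad E'(N)=E'(K)\oplus\Z\psi(P).\]
These sums are orthogonal, because the involution of $N/K$ acts on the summands with opposite signs. By (\ref{disc}),
\[ \frac{\delta(X_N)}{\delta(X_{N_0})}=\hat h(P),\qquad \frac{\delta(X'_N)}{\delta(X'_{N_0})}=\deg(\psi)\,\hat h(P).\]
Hence $\deg\psi=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof1}
Let $L/K$ be a finite Galois extension, so large that $g(L)\geq2$ and that $X_L$ and $X'_{L'}$ are $2$-split. Let $h=h_L$ be the bijection of Lemma \ref{bijection}. Let $\Sigma^+$ be the set of points $a$ such that $X_L$ has a singular fibre at $a$, or $X'_{L'}$ has one at $h(a)$. We check the hypothesis of Theorem \ref{core}.

For a quadratic extension $N/L$ with branch locus $T$, put
\[ \epsilon(N)=\bigl(r(E/N)-r(E/L)\bigr)-\bigl(r(E'/N')-r(E'/L')\bigr).\]
The singular fibres of $X_N$ and of $X'_{N'}$ depend only on $T\cap\Sigma^+$. By (\ref{st}) and the equality of Picard numbers, so does $\epsilon(N)$.

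Given a subset $T_0\subset\Sigma^+$, choose a finite set $T_1$ of odd cardinality at least three with $T_1\cap\Sigma^+=T_0$. Choose countable algebraically closed fields of definition $k_1$ and $k_1'$ for the two surfaces, over which the points of $T_1\cup\Sigma^+$ and of its image under $h$ are defined. As $k$ is uncountable, there is a point $a$ not defined over $k_1$ such that $h(a)$ is not defined over $k_1'$. Put $T=T_1\cup\{a\}$. By Proposition \ref{half}, neither $T$ nor $h(T)$ is special. By Lemma \ref{specialrank}, a quadratic extension $N$ with branch locus $T$ has $\epsilon(N)=0$.

Since $T_0$ was arbitrary, $\epsilon$ vanishes identically. By Lemma \ref{specialrank} again, a finite set $T\not\subset\Sigma^+$ is special if and only if $h(T)$ is. Theorem \ref{core} shows that $h_L$ is induced by a field isomorphism. By Proposition \ref{glue}, $\phi$ arises from a unique $\alpha$.

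If we identify $\bar K$ with $\bar K'$ by $\alpha$, then $L'=L$ for all $L$. The remaining assertions follow from Proposition \ref{samebase}. \qed

\begin{proof}[Proof of Corollaries \ref{curves} and \ref{homeo}]
Corollary \ref{curves} is the case $X=E_0\times C$ and $X'=E_0\times C'$, since $\rho(E_0\times C_L)=2+\rank\Hom(J(C_L),E_0)$.

In Corollary \ref{homeo}, the functor $b\mapsto h\circ b$ is an equivalence between the categories of finite branched covers of $C$ and of $C'$. By the Riemann existence theorem it gives an isomorphism $\phi:G_K\to G_{K'}$. This isomorphism preserves genera, and $h_K=h$. By Theorem \ref{main} and Proposition \ref{glue}, $h$ is induced by a field isomorphism $\alpha$ such that $\alpha E$ is isogenous to $E'$.

Let $\sigma$ be the restriction of $\alpha$ to $\C$, and let $u\in K$ be non-constant. Then $\sigma\circ u=\alpha(u)\circ h$ is continuous. As $u:C(\C)\to{\mathbb P}^1(\C)$ is a quotient map, $\sigma$ is continuous, and so it is the identity or complex conjugation. Thus $h$ is holomorphic or antiholomorphic, and the second case is excluded by the orientation.
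\end{proof}

\section{Proof of Theorem \ref{lattices}}\label{sec:proof2}
Heights bound the degrees of points, and this allows us to pass to an uncountable ground field. We assume the hypotheses of Theorem \ref{lattices}.

\begin{lemma}\label{newpoint}
Let $N/L$ be a quadratic extension which ramifies at a place of good reduction of $E_L$. For each $P\in E(N)\setminus E(L)$, there is a point $Q\in E'(N')\setminus E'(L')$ with $\hat h(Q)=\hat h(P)$.
\end{lemma}
\begin{proof}
The lattices $MW(X_N)$ and $MW(X'_{N'})$ have the same finite number of vectors of height $\hat h(P)$. So do the sublattices coming from $L$ and $L'$, since these are also isometric. By (\ref{unram}), the torsion of $E(N)$ lies in $E(L)$. Hence the class of $P$ lies outside the first sublattice, and some vector of the same height lies outside the second.
\end{proof}

Fix a non-principal ultrafilter on the natural numbers. The phrase `almost all' refers to this ultrafilter. The ultrapower $\tilde k$ of $k$ is an uncountable algebraically closed field, and $C(\tilde k)$ is the ultrapower of $C(k)$. The elements of $\tilde k(C)$ are the classes of sequences $(u_i)$ in $K$ of bounded degree, and the divisor of such an element is the class of the sequence $(\dv u_i)$. Recall also that the canonical height differs by a bounded amount from a fixed multiple of the degree of the abscissa, uniformly over extensions of bounded degree (\cite[Chapter III, Section 4]{Si}).

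\subsection{The isomorphism of fields}
Choose $L$, $h=h_L$ and $\Sigma^+$ as in section \ref{sec:proof1}. Let $\tilde h:C_L(\tilde k)\to C'_{L'}(\tilde k')$ be the ultrapower of $h$. Let $T\not\subset\Sigma^+$ be a special set over $\tilde k$. It is the class of a sequence $T(x_i)$, where the $x_i$ have bounded degree and $T(x_i)\not\subset\Sigma^+$.

The points $P_i=(x_i,\sqrt{f(x_i)})$ have bounded height over the fields $N_i=L(P_i)$. Lemma \ref{newpoint} gives points $Q_i\in E'(N_i')\setminus E'(L')$ of bounded height. The extension $N_i'/L'$ ramifies at a place of good reduction of $E'$. So by (\ref{unram}), $Q_i-\bar Q_i$ is a non-torsion point of $E'(N_i')^-$. Its abscissa $x_i'$ has bounded degree, and $T(x_i')=h(T(x_i))$. Hence $\tilde h(T)$ is special. The converse holds by symmetry.

By Theorem \ref{core}, $\tilde h$ is induced by an isomorphism $\tilde\alpha:\tilde k(C_L)\to\tilde k'(C'_{L'})$. Let $u\in L$ be non-constant. The divisor of $\tilde\alpha(u)$ is supported on points defined over $k'$. Therefore $\tilde\alpha(u)=cu'$ with $c\in\tilde k'$ and $u'\in L'$. Choose $a\in C_L(k)$ with $u(a)=1$. Then $cu'(h(a))=1$, so $c\in k'$. Thus $\tilde\alpha(L)\subset L'$, and by symmetry $\tilde\alpha(L)=L'$. So $h_L$ is induced by a field isomorphism. By Proposition \ref{glue}, $\phi$ arises from a unique $\alpha$.

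\subsection{The isomorphism of generic fibres}
Identify $\bar K$ with $\bar K'$ by $\alpha$. Choose $K_1$, a countable field $k_0\subset k$, and $D$ as in section \ref{sec:isogeny}. Choose sections $x_i\in H^0(C,\omega^2(D))$ whose class $x$ over $\tilde k$ is generic over $k_0$. Let $P_i$ and $P$ be the corresponding points. For almost all $i$, the field $N_i=K(P_i)$ is ramified over $D$. Lemma \ref{newpoint} then gives points $Q_i\in E'(N_i)\setminus E'(K)$ with $\hat h(Q_i)=\hat h(P_i)>0$.

These heights are bounded. So the coordinates of $Q_i$ have the form $u_i+w_i\sqrt{f(x_i)}$ with $u_i,w_i\in K$ of bounded degree. The $Q_i$ therefore define a point $Q$ of $E'$ over $\tilde k(C)(P)$. By Proposition \ref{nl} over $\tilde k$, we have $Q=Q_0+\psi(P)$ with $Q_0$ and $\psi$ defined over $K_0$. Hence $Q_i=Q_0+\psi(P_i)$ for almost all $i$. As $Q_i\notin E'(K)$, we have $\psi\neq0$. Taking heights over $N_i$ gives
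\[ \hat h(P_i)=\hat h(Q_i)=\hat h(Q_0)+\deg(\psi)\,\hat h(P_i).\]
This forces $\deg\psi=1$, and proves Theorem \ref{lattices}. \qed

\begin{proof}[Proof of Corollary \ref{gq}]
Conjugation by an element of ${\rm Gal}(\bar K/\Q(t))$ preserves genera and Mordell-Weil lattices. Conversely, by Theorem \ref{lattices}, an automorphism of $G_K$ which preserves them arises from a unique automorphism $\alpha$ of $\bar K$ with $\alpha E\simeq E$. Comparing $j$-invariants gives $\alpha(t)=t$. So these automorphisms of $G_K$ form the group ${\rm Gal}(\bar K/\Q(t))$. Its quotient by $G_K$ is ${\rm Gal}(\bar\Q/\Q)$.
\end{proof}

\end{document}
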